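\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fX}{\mathfrak{X}}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic matings in positive genus]{Cubic polynomials, cut points, and algebraic matings in positive genus}
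\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolic orbifolds that have so far been mated with polynomials by algebraic correspondences have genus zero, and the known matings in positive genus are transcendental. We show that every finite area hyperbolic orbifold of positive genus with at least one puncture, and with arbitrary cone points, can be mated with an open set of hyperbolic cubic polynomials by algebraic correspondences on the Riemann sphere. The polynomials lie near the Chebyshev cubic, and algebraicity comes from the cut points of their Julia sets. We also show that the puncture cannot be dispensed with.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fatou \cite{Fat29} proposed that rational maps and Kleinian groups be studied together, as special algebraic correspondences. Bullett and Penrose \cite{BP94} found correspondences displaying both kinds of dynamics, for the modular group and quadratic polynomials. Mj and Mukherjee \cite[Theorem~B]{MM} then treated all genus zero hyperbolic orbifolds with at least one puncture, at most one cone point of order two, and at most one of higher order. They mated each of these with every polynomial in the principal hyperbolic component of a suitable degree.

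That theorem has since been extended to much larger classes of polynomials \cite{LLM}, to a second cone point of order two \cite{MV}, and to $(p,q,\infty)$ triangle groups \cite{LMMa} (see also \cite{BLR}). All these orbifolds have genus zero. Recently, Luo, Mj and Mukherjee \cite{LMMb} mated all non-uniform and most uniform Fuchsian lattices with polynomials, but their correspondences are transcendental for uniform lattices and for punctured surfaces of positive genus. This paper answers the following question (cf.\ \cite[\S 10]{LM}).

\begin{question}
Which hyperbolic orbifolds of positive genus can be mated with a hyperbolic polynomial by an algebraic correspondence?
\end{question}

\subsection*{The notion of mating}
An \emph{algebraic correspondence} on a compact Riemann surface $X$ is a possibly reducible algebraic curve in $X\times X$ that contains no horizontal or vertical fiber. A partition $X=\cT\sqcup\cK$ is \emph{invariant} if the curve lies in $(\cT\times\cT)\cup(\cK\times\cK)$. The next definition records the dynamical conclusions of \cite[Theorem~B]{MM}.

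\begin{definition}\label{mating_def}
An algebraic correspondence $\fC$ on $\widehat\C$ is a \emph{mating} of an orbifold $\Sigma$ and a polynomial $P$ if it has an invariant partition $\widehat\C=\cT\sqcup\cK$ with the following properties.
\begin{enumerate}
\item $\cT$ is a finite union of conformal disks. The grand orbits of $\fC$ in $\cT$ are the orbits of a properly discontinuous group of conformal automorphisms of $\cT$, and $\cT/\fC\cong\Sigma$.
\item $\cK$ is the union of two copies $\cK_1,\cK_2$ of the filled Julia set $\cK(P)$, meeting in a finite set. A forward branch of $\fC$ on $\cK_1$ and a backward branch on $\cK_2$ are topologically conjugate to $P|_{\cK(P)}$, conformally on the interior.
\end{enumerate}
\end{definition}

\subsection*{Algebraic matings in positive genus}
Let $Q(z)=z^3-3z$ be the Chebyshev cubic. Our main theorem places the full group action and the polynomial in one plane.

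\begin{thmx}[Algebraic combination of punctured orbifolds with cubic polynomials]\label{thmA}
Fix a signature with genus $g\geq1$, with $k\geq1$ punctures, and with cone points of arbitrary orders $\nu_1,\dots,\nu_s$ $(s\geq0)$. There is a neighborhood $\mathcal U$ of $Q$ among monic centered cubics with the following property. Let $\Sigma=\D/\Gamma$ be any hyperbolic orbifold of this signature, and let $P$ be any hyperbolic cubic with connected Julia set whose hyperbolic component meets $\mathcal U$. Then there are an algebraic correspondence $\fC=\fC^{-1}$ on $\widehat\C$ and an invariant partition $\widehat\C=\cT\sqcup\cK$ such that:
\begin{enumerate}
\item a conformal map $\fX:\D\to\cT$ identifies $\fC\cap(\cT\times\cT)$ with the union of the graphs of a finite generating set of $\Gamma$;
\item a homeomorphism $\fH:\cK(P)\to\cK$, conformal on the interior, conjugates $P$ to a branch of $\fC$ and carries the grand orbits of $P$ onto those of $\fC$.
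\end{enumerate}
The correspondence is generated by one M\"obius map and finitely many correspondences of bi-degree $2{:}2$. Every neighborhood of $Q$ contains polynomials $P$ as above.
\end{thmx}

The degree of $P$ does not depend on $\Sigma$, and finitely many signatures can be served by the same $P$. Passing to a double cover gives the conclusions of \cite[Theorem~B]{MM}.

\begin{thmx}[Mating positive genus orbifolds as correspondences]\label{thmB}
For $\Sigma$ and $P$ as in Theorem~\ref{thmA}, there is an algebraic correspondence on $\widehat\C$ that is a mating of $\Sigma$ and $P$.
\end{thmx}

Unlike those of \cite[Theorem~B]{MM}, our correspondences do not have bi-degree $\deg P{:}\deg P$. The polynomial branch is continuous on $\cK$, but it may pass from one analytic branch to another at finitely many cut points.

\subsection*{The role of punctures}

\begin{thmx}[Compact orbifolds]\label{thmC}
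No algebraic correspondence is a mating of a compact hyperbolic orbifold and a hyperbolic polynomial with connected Julia set.
\end{thmx}

Punctured spheres are covered by \cite[Theorem~B]{MM}, so we obtain a complete answer.

\begin{corollary}
Let $\Sigma$ be a finite area hyperbolic surface of any genus, or a finite area orientable hyperbolic orbifold of positive genus. Then $\Sigma$ has an algebraic mating with some hyperbolic polynomial if and only if it has a puncture.
\end{corollary}

\subsection*{Relation to the failure of algebraicity}
The last assertion of \cite[Theorem~C]{LMMb} says that a mating of a polynomial with a piecewise M\"obius circle covering, orbit equivalent to a uniform or positive genus lattice, cannot continue to an algebraic correspondence. It is worded for arbitrary polynomials, and Theorem~\ref{thmA} shows that it does not hold in that generality.

The obstruction given there is infinite local monodromy about a break-point of the covering. Such monodromy arises by continuing one piece of the covering to the adjacent piece through the filled Julia set. This is possible when the Julia set is a Jordan curve, and we do not dispute the result in that case. In our examples the break-points land on cut points, which separate the two pieces. Remark~\ref{cheb_rem} gives an elementary instance. Theorem~\ref{thmC} is close to the uniform case of the same assertion, but it assumes no circle covering and has a different proof.

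\subsection*{The method and its sources}
We fold a Bowen--Series map \cite{BS79} onto an interval (Section~\ref{fold_sec}) and show that it generates the same germs as the tent map with three laps (Section~\ref{tent_sec}). The group generators then act on pieces of $\cK(P)$ by branches of $P^{-a}\circ P^b$ (Section~\ref{cubic_sec}). After welding, their graphs close up to algebraic curves (Section~\ref{alg_sec}).

Circle coverings orbit equivalent to torsion-free non-uniform lattices were first built in \cite{LMMb}, by accelerating Bowen--Series maps. We use a different construction, since we need a reflection symmetry and control of the orbits of the endpoints. Splicing graphs where they cross is familiar from piecewise projective groups \cite{Mon13}, and using different iterates on pieces separated by rays goes back to Branner and Douady \cite{BD88}. The welding is that of \cite{LMMN,MM}. The idea that side pairings force algebraicity is due to \cite{MM,LLM,MV}. The graph of Section~\ref{compact_sec} is a version of the generic graph of \cite{Kri18}.

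\smallskip
\noindent\textbf{Notation and convention.}
\begin{itemize}
\item The circle is $\R/2\Z$, identified with $\mathbb S^1$ by $t\mapsto e^{i\pi t}$, and $\rho(t)=-t$ is complex conjugation.
\item $I=[0,1]$, and $q(t)=\operatorname{dist}(t,2\Z)$ folds the circle onto $I$. The points $0,1$ are the \emph{tips}.
\item $m_3(t)=3t$, $f_d(t)=q(dt)$ for $t\in I$, and $f=f_3$.
\item $\cP=(\mathbb Q\cap I)\setminus\Z[1/3]$ is the set of $f$-preperiodic points that never reach a tip.
\item For a closed arc $H$, the closed half-plane in $\overline\D$ bounded by $H$ is $D_H$.
\end{itemize}

\section{Folded Bowen--Series maps}\label{fold_sec}

In this section we choose a group of the given signature that is normalized by $\rho$, and encode it by a discontinuous map of $I$.

\subsection{A symmetric base group}
Put $m=2g+k-2$. Choose points $0<x_0<\dots<x_m<1$ and a family $\cA$ of closed arcs consisting of:
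\begin{itemize}
\item the \emph{end arcs} $E_0=[-x_0,x_0]$ and $E_1=[x_m,2-x_m]$;
\item arcs $H_0,\dots,H_s$, ordered from left to right with union $[x_0,x_1]$, such that $D_{H_{j-1}}\cap D_{H_j}$ is a sector of angle $\pi/\nu_j$ and non-consecutive arcs are disjoint;
\item the arcs $L_i=[x_{i-1},x_i]$ for $2\leq i\leq m$.
\end{itemize}
To arrange the second item, take each $H_j$ to be a small arc about the right endpoint of $H_{j-1}$, and let $x_1$ be the right endpoint of $H_s$.

Let $H\mapsto H^*$ be the involution of $\cA$ that exchanges $E_0$ with $E_1$, exchanges $L_{k+2j-1}$ with $L_{k+2j}$ for $1\leq j<g$, and fixes the other arcs. Choose isometries $\tau_H$ carrying $D_H$ onto the closure of the complement of $D_{H^*}$, with $\tau_{H^*}=\tau_H^{-1}$. For the end arcs we take translations along the real diameter. If $H=H^*$ we take the reflection, and for the remaining arcs we take any orientation-reversing isometries. Write $r_j=\tau_{H_j}$.

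Let $\widehat\Gamma$ be generated by $\rho$ and the $\tau_H$, and let $\Gamma_0$ be its orientation-preserving subgroup. Put $\gamma_H=\tau_H$ for the end arcs and $\gamma_H=\rho\tau_H$ otherwise, and put $\gamma_{-H}=\rho\gamma_H\rho$. Then, for $H\in\pm\cA$, with $(-H)^*=-H^*$,
\begin{equation}\label{pairing}
\gamma_H(D_H)=\overline{\overline\D\setminus D_{-H^*}},\qquad \gamma_H^{-1}=\gamma_{-H^*}.
\end{equation}
Let $V$ be the set of endpoints in $I$ of the arcs of $\cA$.

\begin{lemma}\label{group_lem}
The group $\Gamma_0$ is a lattice of the given signature, generated by the $\gamma_{\pm H}$. The stabilizer in $\widehat\Gamma$ of each point of $V$ is infinite and contains a reflection. No point of $V$ lies in the orbit of a tip.
\end{lemma}

\begin{proof}
Let $\Pi$ be the part of the upper half-disk outside the half-planes $D_H$. Its ideal vertices fall into $k$ classes: the singletons $\{x_1\},\dots,\{x_{k-1}\}$, and $\{x_k,\dots,x_m,x_0\}$. Each class is a chain that ends in mirror sides. So its cycle transformation is a product of two reflections with a common ideal fixed point, and is parabolic.

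By Poincar\'e's theorem, $\widehat\Gamma$ is discrete with fundamental polygon $\Pi$. Its defining relations say that the generating reflections are involutions, that $\rho$ commutes with $\tau_{E_0}$, and that $(r_{j-1}r_j)^{\nu_j}=1$. The polygon $\Pi\cup\rho\Pi$ is fundamental for $\Gamma_0$, with side pairings $\gamma_{\pm H}$. The quotient has $k$ punctures and cone points of orders $\nu_j$. The closed surface underlying it has Euler characteristic $(k+s)-(m+s+1)+1=2-2g$.

Each point of $V$ is equivalent to an endpoint of the mirror of a generating reflection $r\neq\rho$. This mirror is a union of sides of translates of $\Pi$. Hence each of its ends is a cusp or is fixed by a translation along the mirror. Suppose that such an end were equivalent to a tip. By discreteness, $r$ would be the reflection in a translate of the axis of $\tau_{E_0}$, and so conjugate to $\rho$. This is impossible, because there is a homomorphism $\widehat\Gamma\to\Z/2\Z$ that is non-trivial on $\rho$ and trivial on the other generators.
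\end{proof}

\subsection{Half-germs}
A \emph{half-point} of an interval or a circle is a point $x$ together with one of its sides, written $x^\pm$. Each tip of $I$ carries just one half-point. A \emph{half-germ} is the germ of a homeomorphism between one-sided neighborhoods.

A map $\Psi:I\to I$ with finitely many continuous, strictly monotone pieces acts on half-points and has a half-germ at each of them. Its values at discontinuities play no role. Let $\cG(\Psi)$ be the groupoid generated by all these half-germs. Let $\cG_0(\Psi)$ be the groupoid generated by those that are not based at a tip.

Every element of $\cG(\Psi)$ has the form $\Psi^{-a}\circ\Psi^b$. So the orbits of $\cG(\Psi)$ are the grand orbits of $\Psi$, and a half-point with non-trivial isotropy is preperiodic. The isotropy group of a half-point of period $n$ is generated by $\Psi^n$.

\begin{definition}
Such a map $\Psi$ is \emph{admissible}, with finite exceptional set $V\subset(0,1)$, if it fixes the tips, no half-point over $V$ is eventually mapped to a tip, and outside $V$ the map is continuous and sends every turning point to a tip. It is a \emph{zigzag} if $V$ can be taken to be empty. Two admissible maps are \emph{equivalent} if they agree near the tips and have the same $\cG_0$. They then have the same $\cG$.

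A \emph{core} of $\Psi$ is a closed interval $\Lambda\subset(0,1)\setminus V$ that is mapped homeomorphically onto $I$, such that the iterates of $\phi=(\Psi|_\Lambda)^{-1}$ converge uniformly to a point $z$ whose grand orbit $Z$ is dense and disjoint from $V$.
\end{definition}

For $H\in\cA$, let $\Phi_H=q\circ\gamma_H$ on $H\cap I$. The \emph{folded Bowen--Series map} $\Phi$ equals $\Phi_H$ on $H\cap I$, except that on $H_{j-1}\cap H_j$ we use $\Phi_{H_{j-1}}$.

\begin{lemma}\label{fold_lem}
The groupoid $\cG(\Phi)$ consists of the projections under $q$ of the half-germs of $\widehat\Gamma$. Away from the tips, the half-germs of each $\Phi_H$ lie in $\cG_0(\Phi)$. The map $\Phi$ is admissible with exceptional set $V$, and it has a core.
\end{lemma}

\begin{proof}
Call a half-germ of $\widehat\Gamma$ \emph{known} if it projects into $\cG(\Phi)$. The known half-germs form a groupoid containing those of $\rho$. Every half-germ of $\tau_H$ is either based in $H$ or is the inverse of a half-germ of $\tau_{H^*}$ based in $H^*$. So it only remains to treat $r_j$ at a half-point $p$ of $H_{j-1}\cap H_j$. We do this by induction on $j$.

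The arc $H_{j-1}\cap H_j$ is a fundamental domain for the dihedral group $\langle r_{j-1},r_j\rangle$. So the orbit of $p$ is a cycle of length $2\nu_j$, with edges labeled alternately by $r_{j-1}$ and $r_j$, and only $p$ lies in that arc. The $r_{j-1}$-edges are known by induction. Each $r_j$-edge other than the one at $p$ has an endpoint in $H_j\setminus H_{j-1}$, and so is known. The edge at $p$ is the product of the others. This induction uses no half-germ of $\Phi$ at a tip, so it also proves the second assertion. Admissibility follows from Lemma~\ref{group_lem}.

The arc $\gamma_{H_0}(H_0)$ contains $I$ in its interior. Put $\Lambda=\gamma_{H_0}^{-1}(I)$. The iterates of $\gamma_{H_0}^{-1}$ converge uniformly on $I$ to a point $z$, whose orbit is dense because $\Gamma_0$ is a lattice. The half-points $z^+$ and $z^-$ are both fixed by $\Phi$, so they lie in different grand orbits. The two half-points over a point of $V$ lie in the same one, by Lemma~\ref{group_lem}. Hence $Z\cap V=\emptyset$.
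\end{proof}

\section{From folded Bowen--Series maps to the cubic tent map}\label{tent_sec}

The goal of this section is Proposition~\ref{coord_prop}, which says that $\Phi$ is equivalent to $f$ after a change of coordinate. We use one operation throughout: we alter a map on a small interval by post-composing it with germs generated outside that interval.

\subsection{Bridges}
Let $\Psi$ be admissible with core $\Lambda$. Let $J\subset(0,1)\setminus\Lambda$ be a closed interval whose endpoints are not in $Z$. Let $\cS$ be the groupoid generated by the half-germs of $\Psi$ at those half-points that are neither tips nor half-points of $J$. An \emph{$\cS$-map} is a continuous map on an interval with all its half-germs in $\cS$.

A point of $Z$ is \emph{good} if its forward orbit avoids $J$. Every $\cS$-map sends good points to good points. We call $J$ a \emph{hole} if
\begin{enumerate}
\item $\Psi$ maps $J$ homeomorphically onto an interval $L\subset(0,1)$ with a good point in its interior, and
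\item good points accumulate at both tips.
\end{enumerate}

\begin{lemma}\label{bridge_lem}
Let $J$ be a hole, and let $v,v':L\to(0,1)$ be monotone $\cS$-maps. Let $N\geq1$ be even if $v$ and $v'$ have the same orientation, and odd otherwise. Then there is an $\cS$-map $u:L\to I$ with exactly $N$ turning points, all sent to tips, that equals $v$ near the left endpoint of $L$ and $v'$ near the right endpoint. If $\Psi'=u\circ\Psi$ on $J$ and $\Psi'=\Psi$ elsewhere, then $\cG_0(\Psi')=\cG_0(\Psi)$.
\end{lemma}

\begin{proof}
The endpoints $c_0,c_1$ of $\Lambda$, labeled so that $\Psi(c_i)=i$, are turning points. By (2), good points accumulate at each $c_i$ from both sides.

\smallskip
\noindent\textbf{Step 1.} \emph{A compact interval in $(0,1)$ can be mapped into any neighborhood of any good point $w$ by a monotone $\cS$-map of either orientation.}

The orbit of $w$ avoids $J$, $V$ and the turning points. So we may apply $\phi^n$ for large $n$ and then pull back along this orbit from $z$ to $w$. Two good points on opposite sides of $c_0$ with the same image give maps of opposite orientations. Composing with these, we obtain both orientations for every $w$. In particular, every neighborhood of a good point contains infinitely many good points.

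\smallskip
\noindent\textbf{Step 2.} \emph{Let $v_0,v_1$ be increasing $\cS$-maps defined near good points $w_0<w_1$, with $v_0(w_0)<v_1(w_1)$. Then $v_0$ can be joined to $v_1$ by an increasing $\cS$-map, altering them only in arbitrarily small neighborhoods of $w_0$ and $w_1$. The same holds for decreasing maps if $v_0(w_0)>v_1(w_1)$.}

Take small closed intervals $U_i$ about $w_i$, with $U_0<U_1$ and $v_0(U_0)<v_1(U_1)$. By Step 1, there is an increasing $\cS$-map $\alpha$ from the convex hull of $U_0\cup U_1$ into the interior of $v_0(U_0)$. There is also an increasing $\cS$-map $\beta$ from a subinterval $U$ of the interior of $U_1$ onto the convex hull of $v_0(U_0)\cup v_1(U_1)$.

By the intermediate value theorem, $v_0=\alpha$ at some $t_1\in U_0$, and $\alpha=\beta$ at some $t_2\in U$. We have $\beta<v_1$ at $t_2$, and $\beta>v_1$ at the right end of $U$. So $\beta=v_1$ at some $t_3>t_2$. Follow $v_0,\alpha,\beta,v_1$ in turn, switching at $t_1,t_2,t_3$. The decreasing case is symmetric.

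\smallskip
\noindent\textbf{Step 3.} Choose good points $w_0<w_1<\dots<w_{N+1}$ in the interior of $L$. Let $i_1,\dots,i_N$ alternate between $0$ and $1$, with $i_1=1$ exactly when $v$ is increasing. By Step 1, choose monotone $\cS$-maps $\psi_j$ from small neighborhoods of $c_{i_j}$ into small neighborhoods of $w_j$, for $1\leq j\leq N$.

Each $\Psi\circ\psi_j^{-1}$ is an $\cS$-map with one turning point, sent to the tip $i_j$. On both sides of that point there are good points whose images are arbitrarily close to the tip. Hence Step 2 joins $v$ to the first of these maps, each of them to the next, and the last to $v'$. This gives $u$.

Finally, $\Psi$ and $\Psi'$ agree outside $J$, so $\cS$ lies in both $\cG_0(\Psi)$ and $\cG_0(\Psi')$. On $J$, their half-germs differ by elements of $\cS$.
\end{proof}

\subsection{Removing the discontinuities}
Let $\Lambda$ now be the core of $\Phi$.

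\begin{lemma}\label{redirect_lem}
Let $\Psi$ be equivalent to $\Phi$, have exceptional set $V$, and agree with $\Phi$ near $\Lambda$. Let $p$ be a half-point over $x\in V$, and let $p'$ lie in its grand orbit. Suppose that $p$ or $p'$ is periodic. Then there is a map $\Psi'$ with the same three properties and with $\Psi'(p)=p'$, which differs from $\Psi$ only on an arbitrarily small one-sided neighborhood of $p$.
\end{lemma}

We say that $p$ is \emph{redirected} to $p'$.

\begin{proof}
If $p$ is periodic, follow the orbits of $\Psi(p)$ and $p'$ until they first arrive at $p$. Otherwise these two orbits avoid $p$ and meet each other. In both cases we get a half-germ $v$ from $\Psi(p)$ to $p'$ that is a product of half-germs of $\Psi$ based at half-points other than $p$, and of their inverses. None of these half-points is a tip.

The tips are repelling and $Z$ is dense. So for each tip there is a backward orbit in $Z$ converging to it. Let $J_0$ be a small closed one-sided neighborhood of $p$ that avoids $\Lambda$, these two sequences, and their forward orbits. We may assume that $\Psi$ maps $J_0$ homeomorphically into $(0,1)$. We may also assume that the product defining $v$ makes sense on $\Psi(J_0)$ and uses no half-point of $J_0$.

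Take a point of $Z$ in the interior of $J_0$. Among the finitely many points of its forward orbit in $J_0$, let $t$ be the closest to $x$. Let $J\subset J_0$ run from $x$ to a point $y\notin Z$ just beyond $t$, so that $J$ contains no other point of that orbit. Since $t\neq z$, the point $t$ is not periodic, and so $\Psi(t)$ is good. Thus $J$ is a hole. Apply Lemma~\ref{bridge_lem} with $v$ at the end $\Psi(p)$ of $\Psi(J)$ and the identity at the other end. The new map is continuous and monotone near $y$.
\end{proof}

\begin{proposition}\label{zigzag_prop}
The map $\Phi$ is equivalent to a zigzag.
\end{proposition}

\begin{proof}
Fix a $\widehat\Gamma$-orbit that meets $V$. By Lemmas~\ref{group_lem} and~\ref{fold_lem}, the half-points over it form a single grand orbit with non-trivial isotropy. They therefore contain exactly one cycle.

Suppose that this cycle contains a half-point $p$ over a point $\alpha\in V$. Let $\bar p$ be the other half-point over $\alpha$. Redirect $p$ to $\bar p$, which makes $\bar p$ periodic, and then redirect $\bar p$ to $p$. If the cycle contains no such $p$, then the map is a local homeomorphism at each point under the cycle. In this case let $\alpha$ be any one of these points.

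In both cases the cycle now contains $\alpha^+$ and $\alpha^-$, and no half-point over $V\setminus\{\alpha\}$. For every other $x\in V$ in the orbit, redirect $x^+$ to $\alpha^+$ and $x^-$ to $\alpha^-$. We take each modification so small that it does not disturb the cycle or the earlier redirections. The map is now continuous and locally injective at all points of $V$ in this orbit. Repeat for the other orbits.
\end{proof}

\subsection{Reduction of the degree}

\begin{lemma}\label{conj_lem}
A zigzag $F$ with $d\geq3$ laps, all of whose grand orbits are dense, is conjugate to $f_d$ by an increasing homeomorphism.
\end{lemma}

\begin{proof}
Lift $F$ through $q$ to an odd increasing homeomorphism $\widetilde F$ of $\R$ with $\widetilde F(t+2)=\widetilde F(t)+2d$. The uniform limit of $d^{-n}\widetilde F^n$ is odd and non-decreasing, and it descends to a semi-conjugacy from $F$ to $f_d$. The union of the interiors of its fibers is open and completely invariant, and it is not all of $I$. Since every grand orbit is dense, this union is empty.
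\end{proof}

\begin{definition}
A continuous map $G:H\to I$ on a closed interval $H$ with endpoints in $\cP\cup\{0,1\}$ is \emph{tame} if it agrees with $f$ near any tip in $H$, its other half-germs lie in $\cG_0(f)$, and its turning points are sent to tips.
\end{definition}

\begin{proposition}\label{coord_prop}
For every lattice $\Gamma$ of the given signature, there is an orientation-preserving homeomorphism $h:\R/2\Z\to\mathbb S^1$ such that the following hold in the coordinate $h$.
\begin{enumerate}
\item The half-germs of elements of $\Gamma$ form exactly the groupoid generated by $m_3$.
\item The group $\Gamma$ is generated by elements $\gamma_H$, $H\in\pm\cA$, that satisfy \eqref{pairing} and $\gamma_{-H}(t)=-\gamma_H(-t)$. The maps $\Phi_H=q\circ\gamma_H|_{H\cap I}$ are tame, and they depend only on the signature.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the zigzag of Proposition~\ref{zigzag_prop}. Its number of laps $d$ is odd and at least $3$.

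The map $f$ has the core $[1/3,2/3]$, with $z=1/2$. Let $J$ be a small interval about $13/18$ with irrational endpoints. The points $\frac1{2\cdot3^n}$ and $1-\frac1{2\cdot3^n}$ are good, and $f(13/18)=1/6$ is one of them. So $J$ is a hole for $f$. Lemma~\ref{bridge_lem}, with $v=v'=\mathrm{id}$ and $N=d-3$, gives a zigzag $F'$ with $d$ laps that is equivalent to $f$. If $d=3$, take $F'=f$.

By Lemma~\ref{conj_lem}, an increasing homeomorphism $h$ conjugates $F'$ to $F$. Hence $h^{-1}\Phi h$ is equivalent to $f$. By Lemma~\ref{group_lem}, the points of $h^{-1}(V)$ have non-trivial isotropy and are not in the grand orbit of a tip, so they lie in $\cP$. By Lemma~\ref{fold_lem}, the maps $h^{-1}\Phi_Hh$ are tame.

Extend $h$ to an odd homeomorphism of the circle. The orientation-preserving half-germs of the circle lying over $\cG(\Phi)$ are those of $\Gamma_0$. The ones lying over $\cG(f)$ are those generated by $m_3$. This proves the proposition for $\Gamma_0$. For general $\Gamma$, compose $h$ with a circle homeomorphism conjugating $\Gamma_0$ to $\Gamma$. Relation~\eqref{pairing} persists, because it only depends on the action on arcs.
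\end{proof}

\section{Cubic polynomials near the Chebyshev polynomial}\label{cubic_sec}

We now realize tame maps on pieces of filled Julia sets. Let $P$ be a monic centered hyperbolic cubic with connected Julia set $\cJ(P)$. Let $\psi_P$ be its B\"ottcher map, which extends continuously to $\mathbb S^1$. Write
\[
R_t=\{\psi_P(re^{-i\pi t}):r>1\},\qquad \chi(t)=\psi_P(e^{-i\pi t}).
\]
We say that $P$ is \emph{pinched along} a finite set $B\subset\cP$ if $\chi(t)=\chi(-t)$ for all $t\in B$ and $\chi$ is injective on $B$.

\begin{lemma}\label{pinch_lem}
For each finite $B\subset\cP$, there is a neighborhood $\mathcal U$ of $Q$ such that every $P$ whose hyperbolic component meets $\mathcal U$ is pinched along $B$. Every neighborhood of $Q$ contains a hyperbolic cubic with connected Julia set.
\end{lemma}

\begin{proof}
For $Q$ and $t\in\cP$, the rays $R_{\pm t}$ land at $2\cos\pi t$. This point maps to a repelling cycle without meeting a critical point. Such landing is stable under perturbation \cite[Appendix~B]{GM93}, and landing relations are constant on a hyperbolic component.

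Let $P_\lambda(z)=z^3-3\lambda^2z$, and fix $\lambda_0<1$ close to $1$. The critical value $2\lambda_0^3=P_{\lambda_0}(-\lambda_0)$ lies below the positive fixed point. So its orbit decreases until $P_{\lambda_0}^n(2\lambda_0^3)\leq\lambda_0$ for some $n$. Since $P_1^n(2)=2>1$, there is $\lambda\in[\lambda_0,1)$ with $P_\lambda^n(2\lambda^3)=\lambda$. As $P_\lambda$ is odd, both of its critical points $\pm\lambda$ are then periodic.
\end{proof}

Suppose that $P$ is pinched along $B$, and let $L\subset I$ be a closed interval with endpoints in $B\cup\{0,1\}$. Let $W(L)\subset\C$ be the closed region that contains the rays with angles in $\pm L$ and is bounded by the curves $R_t\cup\{\chi(t)\}\cup R_{-t}$, where $t\in\partial L\cap B$. Put $\cK(L)=\cK(P)\cap W(L)$.

\begin{proposition}\label{descent_prop}
Let $G:H\to I$ be tame, and let $\widehat G:\pm H\to\R/2\Z$ be its orientation-preserving lift through $q$. There is a finite set $B\subset\cP$, containing $\partial H\cap\cP$, with the following property. If $P$ is pinched along $B$, then there is a continuous map $G_P:\cK(H)\to\cK(P)$ such that:
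\begin{enumerate}
\item $G_P(\chi(t))=\chi(\widehat G(t))$ for all $t\in\pm H$;
\item $G_P(x)$ lies in the grand orbit of $x$ under $P$, for all $x\in\cK(H)$;
\item near each $x\in\cK(H)\setminus\chi(B)$, the map $G_P$ extends holomorphically. If $x\in\cJ(P)$, the extension is injective near $x$, and it carries each ray $R_t$ landing at $x$ into $R_{\widehat G(t)}$ near $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_1=[1/6,1/2]$ and $N_2=[1/2,5/6]$. These intervals are centered at the turning points of $f$. We first divide $H$ into finitely many closed intervals $L$, with endpoints in $\cP\cup\{0,1\}$, on each of which one of the following holds:
\begin{itemize}
\item[(a)] $G=f^b$ for some $b\geq1$;
\item[(b)] $f^a\circ G=\sigma\circ f^b$, where each of the intervals $f^j(L)$, $j<b$, and $f^j(G(L))$, $j<a$, lies in an open lap of $f$, and $\sigma$ is either the identity or the reflection of some $N_i\supset f^b(L)$ in its center.
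\end{itemize}

Near a tip, (a) holds. Let $x\in H\cap\Z[1/3]$ be other than a tip. Since the half-germs of $G$ at $x$ lie in $\cG_0(f)$, we have $f^{a'}\circ G=f^{b'}$ on both sides of $x$, where $a'$ and $b'$ are the first times at which $G(x)$ and $x$ reach a tip. If $a'=0$, this is (a). Otherwise $G$ is monotone near $x$. Each tip is the image of just one turning point of $f$, so $f^{a'-1}(G(x))=f^{b'-1}(x)$ is a turning point. This gives (b) with $a=a'-1$ and $b=b'-1$.

If $x\notin\Z[1/3]$, then (b) holds on each side of $x$ with $\sigma=\mathrm{id}$. The half-germs of $G$ are affine with rational coefficients. So either one formula holds on both sides, or $x$ is rational and therefore in $\cP$. Compactness of $H$ and density of $\cP$ now give the division. Let $B$ consist of all the endpoints, other than tips, of the intervals $L$, $N_1$, $N_2$, and, in case (b), $f^j(L)$ for $j\leq b$ and $f^j(G(L))$ for $j\leq a$.

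Let $L'$ be one of the intervals in (b) that lies in an open lap, or one of the $N_i$. The $P$-preimage of $\partial W(f(L'))$ is a union of closed rays, none of which meets the interior of $W(L')$. So $P$ maps this interior properly onto the interior of $W(f(L'))$, and we can find the degree by counting rays. If $L'$ lies in an open lap, the degree is one, and $P:W(L')\to W(f(L'))$ is a homeomorphism. If $L'=N_i$, the degree is two. The deck involution $\sigma_P$ of $W(N_i)$ is then conformal in the interior, and it permutes rays by the orientation-preserving lift of the reflection.

Define $G_P$ on $\cK(L)$ to be $P^b$ in case (a), and
\[
G_P=\bigl(P^a|_{W(G(L))}\bigr)^{-1}\circ\sigma_P\circ P^b
\]
in case (b), with $\sigma_P=\mathrm{id}$ if $\sigma=\mathrm{id}$. These maps are continuous on $W(L)$ and holomorphic in its interior. They act on rays by an orientation-preserving lift of $G$, that is, by $\widehat G$. For adjacent intervals, the sets $\cK(L)$ meet in a single point $\chi(t)$, which both formulas send to $\chi(\widehat G(t))$. For non-adjacent intervals they are disjoint. So $G_P$ is well defined and continuous. Properties (1)--(3) follow, since $P$ has no critical point on $\cJ(P)$.
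\end{proof}

\section{Welding and algebraicity}\label{alg_sec}

In this section we prove Theorems~\ref{thmA} and~\ref{thmB}. Let $B$ be the union of the sets that Proposition~\ref{descent_prop} provides for the maps $\Phi_H$, $H\in\cA$. It depends only on the signature. Let $\mathcal U$ be given by Lemma~\ref{pinch_lem}, and fix $\Gamma$ and $P$ as in Theorem~\ref{thmA}. Points of $\mathbb S^1$ are written in the coordinate $h$ of Proposition~\ref{coord_prop}.

\subsection{The mating plane}
We use the following results on David homeomorphisms.
\begin{itemize}
\item[(D1)] Let $A$ be an expansive orientation-preserving covering of $\mathbb S^1$ of degree $d$, which is M\"obius on each arc of a Markov partition. Suppose that at each periodic partition point, the two one-sided return maps are both parabolic or are hyperbolic with equal multipliers. Then the orientation-preserving conjugacies from $z^d$ to $A$ extend to David homeomorphisms of $\D$. This is the piecewise M\"obius case of \cite[Theorem~4.12]{LMMN}; the conditions (4.1) and (4.2) there hold for the round disks orthogonal to $\mathbb S^1$ over the arcs.
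\item[(D2)] The composition of a conformal map from a John domain onto $\D$ with a David homeomorphism of $\D$ is David \cite[Proposition~2.5]{LMMN}.
\item[(D3)] A David coefficient on $\widehat\C$ is integrated by a David homeomorphism. Two David embeddings of an open set with the same coefficient differ by a conformal map \cite[Theorems~20.6.2 and~20.4.19]{AIM09}.
\item[(D4)] The image of the boundary of a John domain under a David homeomorphism of $\widehat\C$ is locally conformally removable \cite[Theorem~4]{JS00}, \cite[Theorem~2.7]{LMMN}.
\end{itemize}

\begin{proposition}\label{weld_prop}
There are a homeomorphism $\fH$ of $\widehat\C$, conformal on the interior of $\cK(P)$, and a conformal map $\fX$ from $\D$ onto $\cT:=\widehat\C\setminus\fH(\cK(P))$, such that $\fX$ extends continuously to $\overline\D$ with $\fX(t)=\fH(\chi(t))$. The set $\fH(\cJ(P))$ is locally conformally removable.
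\end{proposition}

\begin{proof}
Let $A=h\circ m_3\circ h^{-1}$. By Proposition~\ref{coord_prop}(1) and compactness, $A$ is given by finitely many elements of $\Gamma$, each on an arc. At a break-point, two distinct elements of $\Gamma$ agree. So the break-points have non-trivial isotropy and are preperiodic. Their orbits, together with finitely many preimages of a fixed point, give a Markov partition.

Let $\xi$ be a point of period $n$. On each side of $\xi$, the half-germ of $A^n$ generates the isotropy group, which is the stabilizer of $\xi$ in $\Gamma$. So on each side, $A^n$ is a generator of this stabilizer that repels from $\xi$. If the stabilizer is hyperbolic, the two generators coincide. Otherwise both are parabolic. By (D1), $h$ extends to a David homeomorphism of $\D$.

We now argue as in \cite[\S 3.2]{MM}. The basin of infinity of $P$ is a John domain \cite{CJY94}. The map $\Theta(w)=\psi_P(1/h^{-1}(w))$ sends $\D$ homeomorphically onto this basin. By (D2), the Beltrami coefficient of $\Theta^{-1}$, extended by zero on $\cK(P)$, is a David coefficient. Let $\fH$ integrate it, and put $\fX=\fH\circ\Theta$. The assertions follow from (D3) and (D4).
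\end{proof}

From now on we identify $\cK(P)$ with $\cK:=\fH(\cK(P))$, and we let $\Gamma$ act on $\cT$ through $\fX$. For $H\in\cA$, consider the compact set
\[
\Omega_H=\cK(H\cap I)\cup\fX(D_H\cup D_{-H}).
\]
Define $F_H:\Omega_H\to\widehat\C$ to be $(\Phi_H)_P$ on $\cK(H\cap I)$, and to be $\gamma_{\pm H}$ on $\cT\cap\fX(D_{\pm H})$.

\begin{lemma}\label{holo_lem}
The map $F_H$ is continuous. If $x\in\cK(H\cap I)$ is not the landing point of a ray with angle in $\partial H$, then $x$ is an interior point of $\Omega_H$, and $F_H$ is holomorphic near $x$.
\end{lemma}

\begin{proof}
By Proposition~\ref{descent_prop}(1), we have $F_H\circ\fX=\fX\circ\gamma_{\pm H}$ on the compact set $D_{\pm H}$. So $F_H$ is continuous on its image, and hence on $\Omega_H$.

Every ray landing at $x$ has its angle in the interior of $\pm H$. So the points of $\cT$ near $x$ lie in $\fX(D_H\cup D_{-H})$. The points of $\cK$ near $x$ lie in $\cK(H\cap I)$. Thus $x$ is an interior point. The map $F_H$ is holomorphic on the parts of the interior of $\Omega_H$ that lie in $\cT$ or in the interior of $\cK$.

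Now let $x\in\partial\cK\setminus\chi(B)$. We claim that $F_H$ is injective near $x$. Otherwise there are points $y_n\neq y_n'$ tending to $x$ with $F_H(y_n)=F_H(y_n')$. The map preserves both $\cK$ and $\cT$, and it is injective on $\cK$ near $x$. So $y_n,y_n'\in\cT$ for large $n$. Along a subsequence, $\fX^{-1}(y_n)\to t$ and $\fX^{-1}(y_n')\to t'$, where $\chi(t)=\chi(t')=x$ and $\widehat\Phi_H(t)=\widehat\Phi_H(t')$. By Proposition~\ref{descent_prop}(3), this forces $t=t'$. Then the same element of $\Gamma$ acts at $y_n$ and at $y_n'$, a contradiction.

So $F_H$ is a homeomorphism near $x$ that is conformal off $\partial\cK$. By removability, it is conformal near $x$. The finitely many remaining points are removable singularities, since $F_H$ is continuous.
\end{proof}

\subsection{The algebraic curves}

\begin{proposition}\label{alg_prop}
For $H\in\cA$, the set
\[
\fC_H=\{(x,F_H(x)):x\in\Omega_H\}\cup\{(F_{H^*}(y),y):y\in\Omega_{H^*}\}
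\]
is an algebraic correspondence for which $\cT\sqcup\cK$ is invariant. Over $\cT$, it is the union of the graphs of $\gamma_H$ and $\gamma_{-H}$.
\end{proposition}

\begin{proof}
The set $\fC_H$ is compact and lies in $(\cT\times\cT)\cup(\cK\times\cK)$. By \eqref{pairing}, the graph of $\gamma_H$ over $\D$ is the union of its graph over $D_H$ and the transposed graph of $\gamma_{-H^*}$ over $D_{-H^*}$. The same holds for $-H$. This proves the last assertion, and it shows that $\fC_H$ is an analytic curve in $\cT\times\cT$.

Exclude the finitely many points $(x,F_H(x))$ with $x\in\chi(\partial H)$ and $(F_{H^*}(y),y)$ with $y\in\chi(\partial H^*)$. Near any other point of $\cK\times\cK$, Lemma~\ref{holo_lem} shows that each of the two sets defining $\fC_H$ is either empty or a holomorphic graph. So $\fC_H$ is analytic of pure dimension one outside a finite set, whose points are limits of points over $\cT$. By the theorems of Remmert--Stein and Chow, $\fC_H$ is an algebraic curve. It contains no horizontal or vertical fiber, since such a fiber would meet $\cT\times\cK$ or $\cK\times\cT$.
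\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\fC_1=\bigcup_{H\in\cA}\fC_H$. This correspondence equals its inverse. Counting images and preimages in $\cT$, we see that $\fC_{E_0}$ is the graph of a M\"obius map, that $\fC_{E_1}$ is its inverse, and that the other $\fC_H$ have bi-degree $2{:}2$.

Choose $n$ so that each piece of $A$ is a product of at most $n$ of the generators $\gamma_{\pm H}$. Let $\fC$ be the union of the first $n$ iterates of $\fC_1$. Then (1) holds by Proposition~\ref{alg_prop}.

If $x=\fX(t)\in\partial\cK$, then $(x,P(x))=(\fX(t),\fX(A(t)))$ is a limit of points on the graph of a piece of $A$. So it lies in $\fC$. Normalize so that $\infty\in\cT$, and let $\mathsf p$ be a polynomial defining $\fC$. The function $\mathsf p(x,P(x))$ is continuous on $\cK$, holomorphic in its interior, and zero on its boundary. By the maximum principle it vanishes on $\cK$. Hence $P$ is a branch of $\fC$.

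Conversely, by Proposition~\ref{descent_prop}(2), points of $\cK$ that are related by $\fC$ lie in one grand orbit of $P$. This proves (2). The last sentence of the theorem is part of Lemma~\ref{pinch_lem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\varpi$ be a quadratic rational map whose critical values are the distinct points $\chi(0),\chi(1)\in\cK$. Put $\widetilde\fC=(\varpi\times\varpi)^{-1}(\fC)$. The set $\varpi^{-1}(\cT)$ consists of two copies of $\cT$. On it, $\widetilde\fC$ generates the action of $\Gamma\times\Z/2\Z$, whose quotient is $\Sigma$.

The two critical values are joined by an arc that otherwise lies in $\cT$. Over the complement of this arc, $\varpi$ has two continuous sections. Their restrictions to $\cK\setminus\{\chi(0),\chi(1)\}$ extend to homeomorphisms $\cK\to\cK_1$ and $\cK\to\cK_2$, where $\cK_1\cap\cK_2$ consists of the two critical points of $\varpi$. These homeomorphisms conjugate $P$ to branches of $\widetilde\fC$. Since $\widetilde\fC$ equals its inverse, each of these branches is both forward and backward.
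\end{proof}

\begin{remark}\label{cheb_rem}
The effect of cut points is visible, without any welding, in the limiting case $P=Q$ and $\Gamma=\Gamma_0$. The map $\mathsf j(w)=w+1/w$ sends $\D$ conformally onto $\widehat\C\setminus[-2,2]$. The covering $A$ is piecewise in $\Gamma_0$ and orbit equivalent to it. As $A$ commutes with $\rho$, it descends through $\mathsf j$ to a map of $[-2,2]$ conjugate to $Q$. So $\mathsf j\circ A\circ\mathsf j^{-1}$ is a mating of $A$ and $Q$. Each of its pieces $\mathsf j\circ\gamma\circ\mathsf j^{-1}$ is evidently algebraic, with second branch given by $\rho\gamma\rho\in\Gamma_0$. This example is just a quotient of a Kleinian group. Those of Theorem~\ref{thmA} are not, since they have attracting basins on which a branch has degree at least two.
\end{remark}

\section{Compact orbifolds}\label{compact_sec}

We deduce Theorem~\ref{thmC} from a bound on degrees.

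\begin{proposition}\label{degree_prop}
Let $\fC$ be an algebraic correspondence on a compact connected Riemann surface $X$, with an invariant partition $\cT\sqcup\cK$. Suppose that Definition~\ref{mating_def}(1) holds with $\Sigma$ compact. Then the irreducible components of all iterates of $\fC\cup\fC^{-1}$ have uniformly bounded bi-degrees.
\end{proposition}

\begin{proof}
We may assume that $\fC=\fC^{-1}$. There is a countable invariant set $E\subset X$ outside which every iterate of $\fC$ is locally a disjoint union of graphs of biholomorphisms. Fix a component $U$ of $\cT$ and a point $x\in U\setminus E$.

Let $Y$ be the graph whose vertices are the germs at $x$ of the branches of the iterates of $\fC$, including the identity. Join two vertices if they differ by post-composition with a branch of $\fC$. This graph is connected and has bounded valence. Analytic continuation along loops in $X\setminus E$ gives a group $M$ of automorphisms of $Y$ fixing the identity vertex. An irreducible curve remains path-connected when a countable set is removed. So the $M$-orbits are the sets of branches of the irreducible components.

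Let $G$ be the countable group in Definition~\ref{mating_def}(1). By the identity theorem, each branch of $\fC$ over a component of $\cT$ is the restriction of an element of $G$. For the same reason, the vertices of $Y$ are exactly the restrictions to $U$ of elements of $G$. Those restrictions that preserve $U$ form a cocompact Fuchsian group. It acts on $Y$ by pre-composition, freely and with one orbit for each component of $\cT$. Hence $Y$ is quasi-isometric to the hyperbolic plane, and its Gromov boundary is a circle.

The closure $\overline M$ of $M$ in $\operatorname{Aut}(Y)$ is profinite, and it acts continuously on this circle. A compact group of circle homeomorphisms is conjugate into $O(2)$. So the image of $\overline M$ is a profinite Lie group, and is therefore finite, say of order $n$.

Every vertex of $Y$ lies within a bounded distance of the center of an ideal triangle. So there is a constant $r$ such that every automorphism acting trivially on the boundary moves each vertex by at most $r$. Consequently, each $M$-orbit has at most $n$ times as many elements as the largest ball of radius $r$. This bounds one of the two degrees of every component. The other is bounded because $\fC=\fC^{-1}$.
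\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
A hyperbolic polynomial with connected Julia set has a bounded periodic Fatou component whose return map has degree at least two. In a mating, the $j$-th iterate of this return map would be a holomorphic branch of an iterate of $\fC$, defined on a connected open set and of degree at least $2^j$. Its graph would lie in one irreducible component. For large $j$ this contradicts Proposition~\ref{degree_prop}.
\end{proof}

Our construction needs the closed geodesic covered by the real diameter, and it needs finitely many prescribed pairs of rays to land together. It therefore leaves two problems open.

\begin{question}
\begin{enumerate}
\item Does every punctured genus zero hyperbolic orbifold, with arbitrary cone points, have an algebraic mating with a hyperbolic polynomial?
\item Is there a single hyperbolic polynomial that has an algebraic mating with every punctured surface of positive genus?
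\end{enumerate}
\end{question}

\begin{thebibliography}{LMMN}
\bibitem[AIM09]{AIM09} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ.\ Press, 2009.
\bibitem[BD88]{BD88} B.~Branner and A.~Douady, Surgery on complex polynomials, in \emph{Holomorphic dynamics (Mexico, 1986)}, Lecture Notes in Math.\ 1345, Springer, 1988.
\bibitem[BLR]{BLR} S.~Bullett, L.~Lomonaco and M.~Ratis Laude, Matings between compositions of rational maps and free products of finite cyclic groups, arXiv:2607.14364.
\bibitem[BP94]{BP94} S.~Bullett and C.~Penrose, Mating quadratic maps with the modular group, \emph{Invent.\ Math.} 115 (1994).
\bibitem[BS79]{BS79} R.~Bowen and C.~Series, Markov maps associated with Fuchsian groups, \emph{Publ.\ Math.\ IH\'ES} 50 (1979).
\bibitem[CJY94]{CJY94} L.~Carleson, P.~Jones and J.-C.~Yoccoz, Julia and John, \emph{Bol.\ Soc.\ Brasil.\ Mat.} 25 (1994).
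\bibitem[Fat29]{Fat29} P.~Fatou, \emph{Notice sur les travaux scientifiques de M.~P.~Fatou}, Paris, 1929.
\bibitem[GM93]{GM93} L.~Goldberg and J.~Milnor, Fixed points of polynomial maps II, \emph{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} 26 (1993).
\bibitem[JS00]{JS00} P.~Jones and S.~Smirnov, Removability theorems for Sobolev functions and quasiconformal maps, \emph{Ark.\ Mat.} 38 (2000).
\bibitem[Kri18]{Kri18} R.~Krishnamoorthy, Correspondences without a core, \emph{Algebra Number Theory} 12 (2018).
\bibitem[LLM]{LLM} Y.~Luo, M.~Lyubich and S.~Mukherjee, A general dynamical theory of Schwarz reflections, B-involutions, and algebraic correspondences, arXiv:2408.00204.
\bibitem[LM]{LM} L.~Lomonaco and S.~Mukherjee, Algebraic correspondences and Schwarz reflections: where rational dynamics meets Kleinian groups, arXiv:2511.08408.
\bibitem[LMMa]{LMMa} Y.~Luo, M.~Mj and S.~Mukherjee, Combining cusped triangle groups with Blaschke products: commensurable matings, arXiv:2607.07886.
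\bibitem[LMMb]{LMMb} Y.~Luo, M.~Mj and S.~Mukherjee, Mateability of Fuchsian lattices with polynomials, and failure of algebraicity, arXiv:2611.25006.
\bibitem[LMMN]{LMMN} M.~Lyubich, S.~Merenkov, S.~Mukherjee and D.~Ntalampekos, David extension of circle homeomorphisms, welding, mating, and removability, arXiv:2010.11256. Theorem numbers are as cited in \cite{MM}.
\bibitem[MM]{MM} M.~Mj and S.~Mukherjee, Matings, holomorphic correspondences, and a Bers slice, arXiv:2304.12699.
\bibitem[Mon13]{Mon13} N.~Monod, Groups of piecewise projective homeomorphisms, \emph{Proc.\ Natl.\ Acad.\ Sci.\ USA} 110 (2013).
\bibitem[MV]{MV} S.~Mukherjee and S.~Viswanathan, Correspondences on hyperelliptic surfaces, combination theorems, and Hurwitz spaces, arXiv:2508.18711.
\end{thebibliography}

\end{document}
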